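\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\C}{\mathcal{CS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\turnc}{\vdash_{\C}}
\newcommand{\turns}{\vdash^{*}}
\newcommand{\jlp}{\textsf{LP}}
\newcommand{\folp}{\textsf{FOLP}}
\newcommand{\folpb}{\textsf{FOLPb}}
\newcommand{\jtff}{\textsf{JT45}}
\newcommand{\fojtff}{\textsf{FOJT45}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\jb}{\mathsf{b}}
\newcommand{\fv}{\mathit{fv}}
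\newcommand{\ju}[2]{{#1}\,{:}_{#2}\,}

\title{One world suffices: constant domain completeness\\ for first-order justification logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting and Salvatore showed that \folpb, the first-order logic of proofs with an explicit Barcan axiom, is complete for constant domain models. Their proof develops a theory of templates, and it requires the constant specification to be variant closed and axiomatically appropriate. We show that an ordinary Henkin argument is enough. It produces a countermodel with a single world, and it works for every constant specification. We also obtain completeness for fully explanatory models without using templates, and we treat the quantified version of \jtff.
\end{abstract}

\section{Introduction}

Where modal logic says $\Box\varphi$, justification logic names a reason $t$ and says $\ju{t}{}\varphi$. The subject began with Artemov's logic of proofs \jlp\ \cite{Artemov01}. Mkrtychev \cite{Mkrtychev97} interpreted \jlp\ by recording which terms count as evidence for which formulas, and Fitting \cite{Fitting05} combined this device with possible worlds. The first-order logic \folp\ is due to Artemov and Yavorskaya \cite{Artemov11}. It has both a Mkrtychev semantics and a possible world semantics with growing domains \cite{Fitting14}; the latter has been extended to a language with binding modalities in \cite{YP25}.

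Constant domains were taken up by Fitting and Salvatore \cite{FS18}. They added an explicit Barcan axiom to \folp, and proved the resulting system \folpb\ complete for each constant specification that is axiomatically appropriate and variant closed, that is, invariant under renaming of variables \cite[Theorem 8.3]{FS18}. We know of no other proof of this theorem. Theirs follows the modal argument of \cite{Hughes96}, in which the hard step is to construct accessible worlds without enlarging the domain. To carry out that step they introduce templates, which describe infinite families of formulas, and prove a series of results about them.

Completeness does not need that step. A false $\Box\varphi$ calls for an accessible world where $\varphi$ fails, but a false $\ju{t}{}\varphi$ can always be put down to lack of evidence. Moreover, the semantic condition that matches the Barcan axiom concerns one world at a time, and it holds in any maximally consistent set with witnesses. So one such set is already a model. A second simplification is in the treatment of witnesses. We define provability for formulas containing them directly from provability in the original system, so that the constant specification is never extended and derivations are never rewritten. The result is Theorem~\ref{complete}, which is the theorem of Fitting and Salvatore with both hypotheses removed. Its entire proof is in Sections~\ref{extension} and~\ref{henkin}.

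One-world models go back to Mkrtychev, and the witness construction is Henkin's \cite{Henkin49}. The closest earlier argument is that of Ghari \cite{Ghari16}, who proves a tableau system for \folp, without the Barcan axiom, complete by reading a Mkrtychev model off a single set with witnesses. Our evidence function and Truth Lemma follow \cite{Fitting14,FS18}, and our use of the Barcan axiom in Proposition~\ref{ismodel} is the one in \cite{FS18}. The contribution is to show that these elementary pieces suffice. No result of those papers is assumed.

The construction in \cite{FS18} has a further benefit: its canonical model is fully explanatory. Section~\ref{explanatory}, on which the main theorem does not depend, shows how to obtain such models too. Section~\ref{jt} deals with first-order \jtff.

\section{\folpb: Language and axiom system}

The syntax is that of \cite{FS18}. There are individual variables $x_0,x_1,\dots$, and countably infinite stocks of predicate symbols $P$, justification variables $p$ and justification constants $c$.

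\begin{defn}[Language]
With $X$ ranging over finite sets of individual variables, terms and formulas are given by
\begin{align*}
t &::= p \mid c \mid t\cdot t \mid t+t \mid {!t} \mid \jb(t) \mid \gen_x(t),\\
\varphi &::= P(\vec x) \mid \bot \mid \varphi\to\varphi \mid \forall x\varphi \mid \ju{t}{X}\varphi .
\end{align*}
The other connectives are abbreviations. In $\ju{t}{X}\varphi$ the free occurrences are those in $X$ and the free occurrences in $\varphi$ of members of $X$. Thus $\fv(\ju{t}{X}\varphi)=X$.

We write $\varphi(y/x)$ for the result of replacing the free occurrences of $x$ by $y$; terms are unaffected. The variable $y$ is \emph{free for} $x$ in $\varphi$ if no free occurrence of $x$ lies in a subformula $\forall y\psi$, or in a subformula $\ju{t}{X}\psi$ with $y\in\fv(\psi)\setminus X$. The notation $Xy$ means $X\cup\{y\}$ with $y\notin X$, and an empty subscript is omitted.
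\end{defn}

\begin{defn}[Axiom system]
The rules are modus ponens and generalization, and the axiom schemes are these.
\begin{center}
\begin{tabular}{ll}
\textbf{A1} & the schemes of classical first-order logic\\
\textbf{A2} & $\ju{t}{Xy}\varphi\to\ju{t}{X}\varphi$, for $y\notin\fv(\varphi)$\\
\textbf{A3} & $\ju{t}{X}\varphi\to\ju{t}{Xy}\varphi$\\
\textbf{B1} & $\ju{t}{X}\varphi\to\varphi$\\
\textbf{B2} & $\ju{t}{X}(\varphi\to\psi)\to(\ju{s}{X}\varphi\to\ju{(t\cdot s)}{X}\psi)$\\
\textbf{B3} & $\ju{t}{X}\varphi\to\ju{(t+s)}{X}\varphi$ and $\ju{s}{X}\varphi\to\ju{(t+s)}{X}\varphi$\\
\textbf{B4} & $\ju{t}{X}\varphi\to\ju{!t}{X}\ju{t}{X}\varphi$\\
\textbf{B5} & $\ju{t}{X}\varphi\to\ju{\gen_x(t)}{X}\forall x\varphi$, for $x\notin X$\\
\textbf{Bb} & $\forall y\,\ju{t}{Xy}\varphi\to\ju{\jb(t)}{X}\forall y\varphi$
\end{tabular}
\end{center}
A \emph{constant specification} $\C$ is a set of formulas $\ju{c}{}\varphi$ with $\varphi$ an axiom. It is \emph{axiomatically appropriate} if every axiom appears in it with some constant. We write $\turnc\varphi$ if $\varphi$ is provable with the members of $\C$ as additional axioms. For a set $\Sigma$ of closed formulas, $\Sigma\turnc\varphi$ means that $\turnc\psi\to\varphi$ for some finite conjunction $\psi$ of members of $\Sigma$.
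\end{defn}

From classical logic we need only the tautologies and three laws:
\begin{center}
\begin{tabular}{lll}
\textbf{Q1} & $\forall x\varphi\to\varphi(y/x)$, & for $y$ free for $x$ in $\varphi$;\\
\textbf{Q2} & $\forall x(\psi\to\varphi)\to(\psi\to\forall x\varphi)$, & for $x\notin\fv(\psi)$;\\
\textbf{Q3} & $\forall z\,\varphi(z/x)\to\forall x\varphi$, & for $z$ not occurring in $\varphi$.
\end{tabular}
\end{center}
The third follows from the first two as usual, since $x$ is free for $z$ in $\varphi(z/x)$.

\section{Semantics}

\begin{defn}[$\D$-formulas]
Let $\D$ be a non-empty set. A \emph{$\D$-formula} is obtained from a formula by substituting members of $\D$ for some of its free variables. We use $A,B,C$ for $\D$-formulas, and $d(A)$ for the set of members of $\D$ occurring in $A$. A $\D$-formula is \emph{closed} if it has no free variables. A \emph{closed instance} of $A$ is a result of substituting members of $\D$ for all its free variables. We say that $X$ \emph{covers} $A$ if $X$ is finite and $d(A)\subseteq X\subseteq\D$.
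\end{defn}

Members of $\D$ only replace free occurrences, so $d(A)\subseteq X$ in every $\D$-formula $\ju{t}{X}A$. The expression $\ju{t}{X}A$ is a closed $\D$-formula exactly when $X$ covers $A$.

\begin{defn}[Fitting models]
A \emph{Fitting model for \folpb} is a tuple $\M=\langle\W,\R,\D,\I,\E\rangle$. Here $\R$ is a reflexive and transitive relation on a non-empty set $\W$, the domain $\D$ is non-empty, and $\I(P,w)\subseteq\D^n$ for $n$-ary $P$ and $w\in\W$. The \emph{evidence function} gives a set $\E(t,A)\subseteq\W$ for each term $t$ and $\D$-formula $A$, subject to these conditions.
\begin{center}
\begin{tabular}{ll}
$\cdot$ & $\E(t,A\to B)\cap\E(s,A)\subseteq\E(t\cdot s,B)$\\
$+$ & $\E(t,A)\cup\E(s,A)\subseteq\E(t+s,A)$\\
$!$ & $\E(t,A)\subseteq\E(!t,\ju{t}{X}A)$ whenever $X$ covers $A$\\
$\gen_x$ & $\E(t,A)\subseteq\E(\gen_x(t),\forall xA)$\\
$\R$ Closure & if $w\in\E(t,A)$ and $w\R v$, then $v\in\E(t,A)$\\
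Instantiation & $\E(t,A)\subseteq\E(t,A(a/x))$ for $a\in\D$\\
$\jb$ & $\bigcap_{a\in\D}\E(t,A(a/y))\subseteq\E(\jb(t),\forall yA)$
\end{tabular}
\end{center}
The model \emph{meets} $\C$ if $\E(c,\varphi)=\W$ for all $\ju{c}{}\varphi\in\C$.
\end{defn}

\begin{defn}[Truth and validity]
For closed $\D$-formulas, $\M,w\Vdash A$ is defined with the classical clauses for $\bot$ and $\to$, and
\begin{itemize}
\item $\M,w\Vdash P(\vec a)$ iff $\vec a\in\I(P,w)$;
\item $\M,w\Vdash\forall xA$ iff $\M,w\Vdash A(a/x)$ for all $a\in\D$;
\item $\M,w\Vdash\ju{t}{X}A$ iff $w\in\E(t,A)$ and all closed instances of $A$ are true at all $v$ with $w\R v$.
\end{itemize}
We write $\Vdash_\C\varphi$ if the universal closure of $\varphi$ is true at every world of every Fitting model for \folpb\ meeting $\C$.
\end{defn}

\section{Soundness}

For reference we recall the easy direction from \cite{Fitting14,FS18}. The completeness proof does not use it.

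\begin{theor}[Soundness]
For every constant specification $\C$, if $\turnc\varphi$ then $\Vdash_\C\varphi$.
\end{theor}

\begin{proof}
By induction on proofs, all closed instances of a theorem are true at all worlds. The rules and \textbf{A1} are handled classically. The truth of a closed $\ju{t}{X}A$ does not depend on $X$, which gives \textbf{A2}. In an instance of \textbf{A3}, the formula $A$ under the colon becomes some $A(a/y)$. Instantiation supplies the evidence, and the closed instances of $A(a/y)$ are among those of $A$. Reflexivity gives \textbf{B1}. For \textbf{B2}, \textbf{B3}, \textbf{B5} and \textbf{Bb}, the corresponding condition supplies the evidence, and the requirement on accessible worlds follows classically. For \textbf{B4}, use the $!$ condition and note that a true $\ju{t}{X}A$ stays true along $\R$, by $\R$ Closure and transitivity. Finally, members of $\C$ are true because the model meets $\C$ and the axioms are valid.
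\end{proof}

\section{Language Extension}\label{extension}

Fix an arbitrary constant specification $\C$ and a set $\V=\{a_0,a_1,\dots\}$ of new symbols, called \emph{witnesses}. Formulas without witnesses are called \emph{basic}. A witness should behave like a variable that is not otherwise in use. This is the content of the theorem on constants \cite{Shoenfield67}, and we take it as a definition.

\begin{defn}[Provability with witnesses]
For a $\V$-formula $A$, let $A^n$ be the basic formula obtained by replacing each $a_i$ with $x_{n+i}$. We write
\[
\turns A \quad\text{iff}\quad \turnc A^n \text{ for all sufficiently large } n .
\]
For a set $\Gamma$ of $\V$-formulas, $\Gamma\turns A$ means that $\turns C\to A$ for some finite, possibly empty, conjunction $C$ of members of $\Gamma$. The set $\Gamma$ is \emph{consistent} if $\Gamma\not\turns\bot$.
\end{defn}

\begin{lemma}[Witnesses]\label{witness}\leavevmode
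\begin{enumerate}
\item For basic $\varphi$, $\turns\varphi$ iff $\turnc\varphi$.
\item $\turns$ is closed under modus ponens and generalization. It holds of the tautologies and of all instances of the axiom schemes and of \textbf{Q1}--\textbf{Q3}, witnesses being counted as free variables. In particular $\turns\forall xA\to A(a/x)$ for every witness $a$.
\item If $\turns A$, then $\turns A(a/x)$.
\item If $\turns A(a/x)$ and $a\notin d(A)$, then $\turns\forall xA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $\varphi^n=\varphi$. For item 2, the map $A\mapsto A^n$ commutes with $\to$ and $\forall x$, which gives the two rules. For a given formula and large $n$, the map renames the witnesses injectively to new variables. This preserves the form and the side condition of each scheme. The new variables have no bound occurrences, so they are free for any $x$ in \textbf{Q1}. Item 3 follows from item 2 by generalizing and then instantiating.

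For item 4, let $a=a_i$ and $z=x_{n+i}$. For large $n$ we have $\turnc A^n(z/x)$, and $z$ does not occur in $A^n$. Generalization on $z$ and \textbf{Q3} give $\turnc\forall xA^n$.
\end{proof}

Item 2 will be used without comment. Together with \textbf{Q2} it shows that $\Gamma\turns A$ implies $\Gamma\turns\forall xA$ when the members of $\Gamma$ are closed.

\section{Henkin Sets And Completeness}\label{henkin}

\begin{defn}[Henkin set]
A \emph{Henkin set} is a consistent set $\Gamma$ of closed $\V$-formulas that contains $A$ or $\neg A$ for each closed $A$, and that contains $\neg B(a/x)$ for some witness $a$ whenever it contains $\neg\forall xB$.
\end{defn}

A Henkin set $\Gamma$ contains every closed $A$ with $\Gamma\turns A$. Hence membership in $\Gamma$ obeys the classical clauses for $\bot$ and $\to$, and for closed $\forall xB$,
\begin{equation}\label{forall}
\forall xB\in\Gamma \quad\text{iff}\quad B(a/x)\in\Gamma\text{ for all }a\in\V .
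\end{equation}

\begin{lemma}[Henkin]\label{lindenbaum}
Every consistent set $\Sigma$ of closed basic formulas is contained in a Henkin set.
\end{lemma}

\begin{proof}
List the closed $\V$-formulas as $A_0,A_1,\dots$, and let $\Sigma_0=\Sigma$. If $\Sigma_n\cup\{A_n\}$ is consistent, form $\Sigma_{n+1}$ by adding $A_n$. Otherwise $\Sigma_n\turns\neg A_n$, and we add $\neg A_n$. In this second case, if $A_n$ is $\forall xB$, we also add $\neg B(a/x)$ for a witness $a$ occurring in neither $\Sigma_n$ nor $B$. There is such an $a$, since only finitely many formulas have been added to $\Sigma$.

Only the last addition could destroy consistency. If it did, we would have $\turns C\to B(a/x)$ for a conjunction $C$ of members of $\Sigma_n$. Lemma~\ref{witness}(4) and \textbf{Q2} would give $\Sigma_n\turns\forall xB$, making $\Sigma_n$ inconsistent. So every $\Sigma_n$ is consistent, and their union is a Henkin set.
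\end{proof}

For completeness we need only one Henkin set. It costs nothing to allow several, and this will be useful later. Let $J(\Gamma)$ be the set of members of $\Gamma$ of the form $\ju{t}{X}A$.

\begin{defn}[Henkin model]
For a non-empty set $\W$ of Henkin sets, $\M_\W=\langle\W,\R,\V,\I,\E\rangle$ is defined by
\[
\Gamma\R\Delta \text{ iff } J(\Gamma)\subseteq\Delta,\qquad
\vec a\in\I(P,\Gamma)\text{ iff }P(\vec a)\in\Gamma,\qquad
\Gamma\in\E(t,A)\text{ iff }\ju{t}{d(A)}A\in\Gamma .
\]
\end{defn}

Axioms \textbf{A2} and \textbf{A3} allow witnesses outside $d(A)$ to be removed from a subscript or added to it. Therefore, for any $X$ that covers $A$,
\begin{equation}\label{cover}
\Gamma\in\E(t,A)\quad\text{iff}\quad\ju{t}{X}A\in\Gamma .
\end{equation}

\begin{pro}\label{ismodel}
$\M_\W$ is a Fitting model for \folpb\ meeting $\C$.
\end{pro}

\begin{proof}
Since $\Gamma\R\Delta$ says that $J(\Gamma)\subseteq J(\Delta)$, the relation $\R$ is reflexive and transitive, and $\R$ Closure holds. Each member of $\C$ is closed and provable, so it lies in every Henkin set; hence $\M_\W$ meets $\C$. Read through \eqref{cover}, with $X$ covering the formulas involved, the conditions for $\cdot$, $+$, $!$ and $\gen_x$ are given by the axioms \textbf{B2}, \textbf{B3}, \textbf{B4} and \textbf{B5}. The side condition of \textbf{B5} holds because $X\subseteq\V$. For the two remaining conditions let $X=d(A)$.

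\smallskip
\textbf{Instantiation.} By \textbf{A3}, $\turns\ju{t}{X}A\to\ju{t}{Xx}A$. The antecedent is closed, so Lemma~\ref{witness}(3) gives
\[
\turns\ju{t}{X}A\to\ju{t}{X\cup\{a\}}A(a/x).
\]
Now apply \eqref{cover}.

\smallskip
\textbf{The $\jb$ condition.} Suppose $\Gamma\in\E(t,A(a/y))$ for all $a\in\V$. By \eqref{cover}, $\Gamma$ contains $\ju{t}{X\cup\{a\}}A(a/y)$ for all $a$. These are the instances of the closed formula $\forall y\,\ju{t}{Xy}A$, which is therefore in $\Gamma$ by \eqref{forall}. Axiom \textbf{Bb} puts $\ju{\jb(t)}{X}\forall yA$ in $\Gamma$, so $\Gamma\in\E(\jb(t),\forall yA)$.
\end{proof}

\begin{lemma}[Truth lemma]\label{truth}
For $\Gamma\in\W$ and closed $A$, we have $\M_\W,\Gamma\Vdash A$ iff $A\in\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the number of connectives, quantifiers and colons in $A$. Atoms, $\bot$ and $\to$ are immediate, and $\forall$ is handled by \eqref{forall}. Let $A$ be $\ju{t}{X}B$.

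If $A$ is true at $\Gamma$, then $\Gamma\in\E(t,B)$, so $A\in\Gamma$ by \eqref{cover}. Conversely, let $A\in\Gamma$. Then $\Gamma\in\E(t,B)$ by \eqref{cover}. Suppose $\Gamma\R\Delta$, so that $A\in\Delta$, and let $B'$ be a closed instance of $B$. Since $A$ is closed, \textbf{B1} and Lemma~\ref{witness}(3) give $\turns A\to B'$. Hence $B'\in\Delta$, and $B'$ is true at $\Delta$ by the induction hypothesis. So $A$ is true at $\Gamma$.
\end{proof}

\begin{theor}[Completeness for \folpb]\label{complete}
Let $\C$ be any constant specification and $\Sigma\cup\{\varphi\}$ a set of closed basic formulas. If $\Sigma\not\turnc\varphi$, there is a one-world Fitting model for \folpb, meeting $\C$, in which the members of $\Sigma$ are true and $\varphi$ is false. In particular, $\Vdash_\C\varphi$ implies $\turnc\varphi$.
\end{theor}

\begin{proof}
By Lemma~\ref{witness}(1), $\Sigma\cup\{\neg\varphi\}$ is consistent. Lemma~\ref{lindenbaum} extends it to a Henkin set $\Gamma$. By Proposition~\ref{ismodel} and the Truth Lemma, $\M_{\{\Gamma\}}$ is the required model.
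\end{proof}

\section{Fully Explanatory Models}\label{explanatory}

The following notion originates in \cite{Fitting05}.

\begin{defn}[Fully explanatory]
A model is \emph{fully explanatory} if, whenever a closed $\D$-formula $A$ is true at all worlds accessible from $w$, some $\ju{t}{d(A)}A$ is true at $w$.
\end{defn}

To refute a single formula in such a model, one world is still enough.

\begin{coro}[One explanatory world]\label{fresh}
For any $\C$, a closed basic formula $\varphi$ with $\not\turnc\varphi$ is false in a fully explanatory one-world Fitting model for \folpb\ meeting $\C$.
\end{coro}

\begin{proof}
Take the model from Theorem~\ref{complete} and a justification variable $p$ not occurring in $\varphi$. Reset $\E(t,A)$ to $\W$ for all $A$ and all terms $t$ containing $p$. Each evidence condition infers evidence for some term $u$ from evidence for subterms of $u$. If $u$ contains $p$, the conclusion is now automatic. If it does not, the condition is unchanged. So we still have a model, and it still meets $\C$. By induction, closed $\D$-formulas not containing $p$ keep their truth values, so $\varphi$ is still false. If a closed $A$ is true at the one world, then so is $\ju{p}{d(A)}A$.
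\end{proof}

Theorem 8.5 of \cite{FS18} provides more, namely one fully explanatory model in which every consistent set of closed basic formulas is satisfied. For this, accessible worlds really must be built, and we now build them. The plan, which is to find a witness property that passes from a world to its justified part, is that of \cite{Hughes96,FS18}. In place of templates we use a countable family of types, in the spirit of recursive saturation \cite{BS76}.

For the rest of the section $\C$ is axiomatically appropriate. We abbreviate $\ju{t}{d(A)\cup\fv(A)}A$ by $[t]A$. This notation commutes with the substitution of witnesses for variables. The first lemma is a form of the Internalization Theorem of \cite{Artemov11}.

\begin{lemma}[Lifting]\label{lifting}\leavevmode
\begin{enumerate}
\item If $\turns(A_1\wedge\dots\wedge A_k)\to B$, then for all terms $t_1,\dots,t_k$ there is a term $s$ with $\turns([t_1]A_1\wedge\dots\wedge[t_k]A_k)\to[s]B$.
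\item If $\Gamma$ is a Henkin set, $B$ is closed and $J(\Gamma)\turns B$, then some $[s]B$ is in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\turnc\psi$, then $\turnc\ju{r}{}\psi$ for some $r$. This is an induction on proofs, using appropriateness for axioms, \textbf{B4} for members of $\C$, and \textbf{B2} and \textbf{B5} for the rules.

Let $C$ be $A_1\to(\dots\to(A_k\to B))$. For one large $n$ we get $\turnc\ju{r}{}C^n$, and so $\turnc[r]C^n$ by \textbf{A3}. Substituting the witnesses back, by Lemma~\ref{witness}(1) and (3), gives $\turns[r]C$. Now enlarge the subscript of each $[t_i]A_i$ to that of $[r]C$ by \textbf{A3}, apply \textbf{B2} $k$ times, and shrink the subscript by \textbf{A2}. This proves item 1. Item 2 follows, since by \textbf{B4} each $A\in J(\Gamma)$ has some $[t]A$ in $\Gamma$.
\end{proof}

\begin{defn}[Saturation]
For a set $\Phi$ of $\V$-formulas, let
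\[
\Diamond\Phi=\{\neg[t]\neg A \mid t\text{ is a term and }A\text{ is a finite conjunction of members of }\Phi\}.
\]
Let $\F$ be the least family containing the finite sets of $\V$-formulas and closed under binary union, $\Diamond$, and the substitutions $\Phi\mapsto\Phi(a/x)$. An \emph{$x$-type} is a member of $\F$ with no free variable other than $x$. A set $\Sigma$ of closed $\V$-formulas is \emph{saturated} if, for every $x$ and every $x$-type $\Phi$ with $\Sigma\cup\Phi$ consistent, there is a witness $a$ with $\Sigma\cup\Phi(a/x)$ consistent.
\end{defn}

The family $\F$ is countable, and each of its members involves only finitely many witnesses.

\begin{lemma}[Saturated sets]\label{saturated}\leavevmode
\begin{enumerate}
\item Every set $\Sigma$ of closed basic formulas is saturated.
\item If $\Sigma$ is saturated, $\Theta$ is a finite set of closed $\V$-formulas and $\Sigma\cup\Theta$ is consistent, then $\Sigma\cup\Theta$ is contained in a saturated Henkin set.
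\item If $\Gamma$ is a saturated Henkin set, then $J(\Gamma)$ is saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $a$ not occurring in the $x$-type $\Phi$. If $\Sigma\cup\Phi(a/x)$ is inconsistent, then so is $\Sigma\cup\Phi$, by Lemma~\ref{witness}(4) and \textbf{Q1}.

\smallskip
2. List all pairs $(y_n,\Phi_n)$ in which $\Phi_n$ is a $y_n$-type. Starting from $\Theta_0=\Theta$, we define sets $\Theta_n\in\F$ of closed formulas with $\Sigma\cup\Theta_n$ consistent. If $\Sigma\cup\Theta_n\cup\Phi_n$ is inconsistent, let $\Theta_{n+1}=\Theta_n$. Otherwise apply saturation to the type $\Theta_n\cup\Phi_n$, and let $\Theta_{n+1}=\Theta_n\cup\Phi_n(a/y_n)$ for the witness $a$ it provides.

The set $\Gamma=\Sigma\cup\bigcup_n\Theta_n$ is consistent, and it includes some $\Phi(a/x)$ for every $x$-type $\Phi$ consistent with it. So it is saturated. The types $\{A\}$ and $\{\neg A\}$ show that it contains $A$ or $\neg A$ for each closed $A$. If $\neg\forall xB\in\Gamma$, then $\Gamma\not\turns B$, so the type $\{\neg B\}$ is consistent with $\Gamma$ and some $\neg B(a/x)$ is in $\Gamma$.

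\smallskip
3. Let $\Phi$ be an $x$-type with $J(\Gamma)\cup\Phi$ consistent. We claim that $\Gamma\cup\Diamond\Phi$ is consistent. If not, then
\[
\Gamma\turns[t_1]\neg A_1\vee\dots\vee[t_k]\neg A_k
\]
for some conjunctions $A_i$ of members of $\Phi$. Let $A=A_1\wedge\dots\wedge A_k$ and $X=d(A)$. Lifting gives terms $s_i$ with $\turns[t_i]\neg A_i\to[s_i]\neg A$. For $s=s_1+\dots+s_k$, axioms \textbf{B3} and \textbf{A3} then give $\Gamma\turns\ju{s}{Xx}\neg A$. Generalizing on $x$ and applying \textbf{Bb}, we find $\ju{\jb(s)}{X}\forall x\neg A\in J(\Gamma)$. By \textbf{B1} and \textbf{Q1}, $J(\Gamma)\turns\neg A$, contrary to the consistency of $J(\Gamma)\cup\Phi$. This proves the claim.

Since $\Diamond\Phi$ is an $x$-type and $\Gamma$ is a saturated Henkin set, $(\Diamond\Phi)(a/x)\subseteq\Gamma$ for some $a$. Suppose $J(\Gamma)\cup\Phi(a/x)$ were inconsistent. Then $J(\Gamma)\turns\neg B(a/x)$ for a conjunction $B$ of members of $\Phi$, and Lemma~\ref{lifting}(2) puts some $[t]\neg B(a/x)$ in $\Gamma$. But the negation of this formula is in $(\Diamond\Phi)(a/x)$, a contradiction.
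\end{proof}

\begin{theor}[Canonical model]\label{canonical}
Let $\C$ be axiomatically appropriate, and let $\W$ be the set of all saturated Henkin sets. Then $\M_\W$ is a fully explanatory Fitting model for \folpb\ meeting $\C$, and every consistent set of closed basic formulas is true at one of its worlds.
\end{theor}

\begin{proof}
By Lemma~\ref{saturated}(1) and (2), every consistent set of closed basic formulas is contained in a member of $\W$. The empty set is consistent, because erasing quantifiers, prefixes $\ju{t}{X}$ and arguments of predicates turns every theorem into a tautology. So $\W$ is non-empty, and Proposition~\ref{ismodel} and the Truth Lemma apply.

Suppose $A$ is closed and no $[t]A$ is true at $\Gamma\in\W$. Then no $[t]A$ is in $\Gamma$, so $J(\Gamma)\cup\{\neg A\}$ is consistent by Lemma~\ref{lifting}(2). By Lemma~\ref{saturated}(3) and (2), this set is contained in some $\Delta\in\W$. Then $\Gamma\R\Delta$, and $A$ is false at $\Delta$.
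\end{proof}

This is the counterpart of \cite[Theorem 8.5]{FS18}. The worlds are specified differently, since there they are defined through templates, and variant closure is not needed.

\section{The Case Of First-Order \jtff}\label{jt}

The system \fojtff\ has a unary operation $?$ in place of $\jb$, and in place of \textbf{Bb} it has
\[
\textbf{B6}\qquad\neg\ju{t}{X}\varphi\to\ju{?t}{X}\neg\ju{t}{X}\varphi .
\]
In its models $\R$ is an equivalence relation, and the $\jb$ condition is replaced by two others, for $X$ covering $A$:
\begin{center}
\begin{tabular}{ll}
Strong Evidence & if $w\in\E(t,A)$, then $\M,w\Vdash\ju{t}{X}A$;\\
$?$ & if $w\notin\E(t,A)$, then $w\in\E(?t,\neg\ju{t}{X}A)$.
\end{tabular}
\end{center}
In \cite{FS18} these are stated for $X=d(A)$ only, so our models are also models in that sense.

\begin{theor}[Completeness for \fojtff]
Theorems~\ref{complete} and~\ref{canonical} hold for \fojtff\ and its models.
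\end{theor}

\begin{proof}
Sections~\ref{extension} and~\ref{henkin} use \textbf{Bb} only for the $\jb$ condition, so it remains to check the new requirements on $\M_\W$. Strong Evidence follows from \eqref{cover} and the Truth Lemma, and the $?$ condition follows from \eqref{cover} and \textbf{B6}. For symmetry, let $\Gamma\R\Delta$ and let $\ju{t}{X}A$ be a closed formula not in $\Gamma$. By \textbf{B6}, $\ju{?t}{X}\neg\ju{t}{X}A$ is in $J(\Gamma)$ and hence in $\Delta$. By \textbf{B1}, $\ju{t}{X}A\notin\Delta$. Thus $J(\Delta)\subseteq\Gamma$. This proves Theorem~\ref{complete} for \fojtff.

The proof of Theorem~\ref{canonical} appeals to \textbf{Bb} in just one further place, Lemma~\ref{saturated}(3). It is enough to show that if $\fv(A)\subseteq\{x\}$ and $C$ is $\ju{t}{d(A)\cup\{x\}}A$, then
\[
\turns\forall xC\to[v]\forall xA \quad\text{for some term } v.
\]
As in \cite{FS18}, we follow Prior's derivation of the Barcan Formula in \textsf{S5} \cite{Prior56}. Lifting $\neg C\to\neg\forall xC$ gives a term $u$ with $\turns[?t]\neg C\to[u]\neg\forall xC$. Let $N$ be the closed formula $\neg[u]\neg\forall xC$. By \textbf{B6} and contraposition, $\turns N\to C$. By \textbf{B1} and generalization, $\turns N\to\forall xA$. Lifting again gives a term $v$ with $\turns[?u]N\to[v]\forall xA$. Finally, $\turns\forall xC\to N$ by \textbf{B1}, and $\turns N\to[?u]N$ by \textbf{B6}.
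\end{proof}

\section{Future Work}

The change of evidence in Corollary~\ref{fresh} destroys Strong Evidence. We therefore have not determined whether \fojtff\ is complete for fully explanatory models under an arbitrary constant specification. We have also left aside the realization problem posed in \cite{FS18}. Semantic proofs of realization, such as the one in \cite{Fitting05}, make real use of accessible worlds, so Lemma~\ref{saturated} seems more likely to help there than the one-world construction.

\end{document}
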